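\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\id}{id}

\title[Ellipticity of quartic double spaces: a short proof]
{A short proof of the algebraic ellipticity of quartic double spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic ellipticity, quartic double space,
birational family, algebraic spray}

\begin{document}

\begin{abstract}
Dvorsky, Kaliman and Zaidenberg showed that, in characteristic zero,
all smooth quartic double spaces of dimension at least two are
algebraically elliptic. We give a shorter and more elementary proof.
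One polynomial identity produces families of birational self-maps
passing through the identity map, and only the first derivatives of
these families have to be computed. Elliptic curves are not used,
and unirationality is a consequence rather than an input.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero,
and varieties are irreducible. Following Gromov \cite{Gro}, we call
a smooth variety $X$ \emph{algebraically elliptic} if it carries a
\emph{dominating spray}. This is a morphism $s:E\to X$ from the total
space of a vector bundle over $X$ such that, for each $x\in X$, the
map $s|_{E_x}$ sends the origin to $x$ and is a submersion there.

Smooth projective rational varieties have this property, by work of
Banecki \cite{Ban}. Kaliman and Zaidenberg \cite{KZcubic} established
it for smooth cubic hypersurfaces of dimension at least two, and so
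found irrational examples.

This note concerns \emph{smooth quartic double $n$-folds}, that is,
the varieties
\[
 X=\{w^2=F(v_0,\ldots,v_n)\}\subset\PP(1^{n+1},2),
\]
where the quartic form $F$ defines a smooth hypersurface
$S\subset\PP^n$. We give a new proof of the main theorem of Dvorsky,
Kaliman and Zaidenberg \cite[Theorem~1.1]{DKZ}.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth quartic double $n$-fold over $k$, where $n\ge2$.
Then $X$ is algebraically elliptic.
\end{theorem}

The case $n=3$ had been asked in \cite[Question~4.28]{Zai}. Together
with Voisin's theorem \cite{Voi}, it yields algebraically elliptic
threefolds that are not stably rational. Other Fano varieties have
since been treated in \cite{DKZ2,Zconic,ZVerra}. The further results
of \cite{DKZ}, on affine cones and on removing subsets of codimension
two, are not considered here.

The proof in \cite{DKZ} turns a family of birational involutions
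$i_c$ of $X$, with centers $c\in X$, into sprays. It needs three
geometric results:
\begin{itemize}
\item the construction of $i_c$ from the group law of an elliptic
scheme;
\item the dominance of $c\mapsto i_c(x)$ for each $x\in X$, proved
with a second elliptic scheme;
\item the unirationality of $X$, proved by an incidence argument and
the rationality of del Pezzo surfaces of degree two.
\end{itemize}

We replace all three by one computation. It shows that $i_c$ becomes
the deck involution $\sigma:w\mapsto-w$ when $c$ reaches the
ramification divisor $R=\{w=0\}$. Hence, if $c$ runs along a rational
curve crossing $R$, the maps $\sigma\circ i_c$ form a one-parameter
family \emph{through the identity}. Such curves lie over the tangent
lines of $S$. If the crossing takes place over $[p]\in S$, the
velocity of the family is proportional to the vector field
\[
 \xi_p=2w\,\partial_p+(\partial_pF)\,\partial_w.
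\]
This field is linear in $p$. It is then evident that the fields
$\xi_p$ span the tangent spaces off $R$, and that at each point of
$R$ one of them points out of $R$. A composite of $n+2$ such families
therefore moves a given point in all directions, and its parameter
space is already an affine space.

Several ingredients are borrowed. The involutions are those of
\cite{DKZ}, and our formula for them is Fermat's method of making a
quartic polynomial a square \cite[Chapter~XXII]{Dic}. The passage from
birational maps to sprays, along lines that miss an indeterminacy
locus, is due to \cite[Section~4]{KZcubic} and \cite[Section~2]{DKZ};
we prove the version we need. Composing one-parameter families is a
standard device, see \cite{Gro,AFKKZ}. The idea of first leaving the
ramification divisor also appears, for double covers with quadric
fibrations, in \cite[Section~4]{ZVerra}. Apart from textbook facts,
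the only result used without proof is Gromov's localization principle,
which is also used in \cite{DKZ}.

Section~\ref{sec:criterion} gives the criterion for the existence of
local sprays. Section~\ref{sec:double} contains the computation and
the proof of Theorem~\ref{thm:main}.

\section{A birational-family criterion}\label{sec:criterion}

Let $x$ be a point of a smooth variety $X$. By a \emph{local spray at
$x$} we mean a morphism $s:U\times\A^1\to X$, where $U$ is an open
neighborhood of $x$, such that $s(z,0)=z$ for all $z\in U$. Its
\emph{velocity} is $\partial_ts(x,0)\in T_xX$. We use the localization
principle in the following published form; see also
\cite[3.5.B]{Gro} and \cite{KZsub}.

\begin{lemma}[{\cite[Lemma~2.5]{KZcubic}}]\label{lem:localization}
A smooth variety $X$ is algebraically elliptic provided that, for each
$x\in X$, the velocities of the local sprays at $x$ span $T_xX$.
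\end{lemma}

A \emph{birational family} $(g_a)_{a\in\A^m}$ on $X$ is an open
embedding of the form
\[
 G:\Omega\longrightarrow X\times\A^m,\qquad
 (z,a)\longmapsto(g_a(z),a),
\]
where $\Omega\subset X\times\A^m$ is open and nonempty. Its
\emph{orbit map} at $x$ is the morphism $e_x(a)=g_a(x)$, defined for
those $a$ with $(x,a)\in\Omega$. If $(g_a)$ and $(g'_b)$ are
birational families, then so is $(g_a\circ g'_b)$, with parameter
$(a,b)$, on the open set where the composite is defined.

\begin{proposition}\label{prop:criterion}
Let $X$ be a smooth complete variety and $x\in X$. Suppose that, for
some birational family on $X$, the orbit map $e_x$ is a submersion at
some point. Then the velocities of the local sprays at $x$ span $T_xX$.
\end{proposition}

\begin{proof}
Define $h:G(\Omega)\to X$ by $h(g_a(z),a)=z$, and regard $h$ as a
rational map $X\times\PP^m\dashrightarrow X$. Its source is smooth
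and its target is complete, so its indeterminacy locus $I$ has
codimension at least two. Hence the fiber $I_y\subset\PP^m$ over a
general point $y\in X$ has codimension at least two. By hypothesis,
$e_x$ is dominant and is a submersion on a dense open set. So we can
fix $a$ such that $(de_x)_a$ is surjective and $I_y$ has codimension
at least two for $y=e_x(a)$.

Since $(y,a)\in G(\Omega)$, we have $a\notin I_y$. Projection from
$a$ maps $I_y$ onto a proper closed subset of $\PP^{m-1}$. Thus, for
general $\theta\in k^m$, the closure $L\subset\PP^m$ of the line
$a+k\theta$ misses $I_y$. As $L$ is complete, $y$ has an open
neighborhood $W$ such that $W\times L$ misses $I$. Therefore
\[
 s(z,t)=h\bigl(g_a(z),\,a+t\theta\bigr),
 \qquad (z,t)\in g_a^{-1}(W)\times\A^1,
\]
is a local spray at $x$. Differentiating the identity
$h(e_x(a+t\theta),a+t\theta)=x$ at $t=0$ shows that its velocity is
$-(dg_a)_x^{-1}(de_x)_a(\theta)$. These vectors span $T_xX$, because
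the allowed $\theta$ span $k^m$.
\end{proof}

\section{Birational families on quartic double spaces}\label{sec:double}

Let $X$, $F$, $S$, $R$ and $\sigma$ be as in the introduction, and put
$V=k^{n+1}$. Since $S$ is smooth and $n\ge2$, the form $F$ is
irreducible and $dF_v\ne0$ for all $v\ne0$. We compute on the
$\Gm$-bundle
\[
 q:\widehat X=\{(v,w)\in(V\setminus\{0\})\times k:\ w^2=F(v)\}
 \longrightarrow X,
\]
where $v$ has weight one and $w$ has weight two. For $p\in V$, the
vector
\[
 \xi_p(v,w)=\bigl(2wp,\ dF_v(p)\bigr)
\]
is tangent to $\widehat X$ at $(v,w)$. If $w\ne0$, the linear map
$p\mapsto\xi_p(v,w)$ is injective. As $\widehat X$ is smooth of
dimension $n+1$, this gives
\begin{equation}\label{eq:span}
 T_{(v,w)}\widehat X=\{\xi_p(v,w):p\in V\}\qquad\text{if }w\ne0.
\end{equation}

We first choose the curves along which the centers move. Call $p\in V$
\emph{admissible} if there are polynomial maps $P:\A^1\to V$ and
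$u:\A^1\to k$ with
\begin{equation}\label{eq:curve}
 u(t)^2=F(P(t)),\qquad P(0)=p,\qquad u(0)=0,\qquad u'(0)\ne0.
\end{equation}

\begin{lemma}\label{lem:basis}
For every nonzero $v\in V$, the admissible vectors $p$ with
$dF_p(v)\ne0$ span $V$.
\end{lemma}

\begin{proof}
By Bertini's theorem, a general plane section of $S$ is a smooth
quartic curve. In characteristic zero such a curve has finitely many
flexes. Hence, for a dense set of points $[p]\in S$, some line
$\langle p,r\rangle$ meets $S$ at $[p]$ with multiplicity exactly two.
Rescaling $r$ and adding to it a multiple of $p$, we get
$F(\alpha p+\beta r)=\beta^2(\alpha^2+\kappa\beta^2)$ for some
$\kappa\in k$. Then $p$ is admissible, with
\[
 P(t)=(1-\kappa t^2)p+2tr,\qquad u(t)=2t(1+\kappa t^2).
\]

The cubic form $p\mapsto dF_p(v)$ is nonzero. Otherwise $F$ would be
invariant under translation by $v$, giving $dF_v=dF_0=0$. If a nonzero
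linear form $l$ vanished on all the vectors in the statement, then
$l(p)\,dF_p(v)$ would vanish on a dense subset of $S$. This
contradicts the irreducibility of $F$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:family}
Let $p$ be admissible, and let $X_p\subset X$ be the open subset
$\{dF_p(v)\ne0\}$. There is a birational family $(\tau_t)_{t\in\A^1}$
on $X$, whose domain contains $X_p\times\{0\}$, such that for every
$z=q(v,w)\in X_p$,
\[
 \tau_0(z)=z\qquad\text{and}\qquad
 \partial_t\tau_t(z)|_{t=0}\in k^\times\cdot dq\bigl(\xi_p(v,w)\bigr).
\]
\end{lemma}

\begin{proof}
Take $P=P(t)$ and $u=u(t)$ as in \eqref{eq:curve}. For a solution
$(v,w)$ of $w^2=F(v)$, expand
\[
 F(v+\lambda P)=w^2+c_1\lambda+c_2\lambda^2+c_3\lambda^3+u^2\lambda^4,
\]
so that $c_1=dF_v(P)$ and $c_3=dF_P(v)$. Put
\[
 D=c_3^2-4u^2c_2+8u^3w.
\]
On the open set $\widehat\Omega=\{D\ne0\}\subset\widehat X\times\A^1$,
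define regular maps $\mu$ and $j_t(v,w)=(\tilde v,\tilde w)$ by
\begin{equation}\label{eq:j}
 \mu=\frac{4(uc_1-wc_3)}{D},\qquad
 \tilde v=v+u\mu P,\qquad
 \tilde w=w+\tfrac12c_3\mu+u^3\mu^2.
\end{equation}
We claim that $J:(v,w,t)\mapsto(\tilde v,\tilde w,t)$ is an involution
of $\widehat\Omega$.

Suppose first that $u\ne0$. The polynomial
\[
 Q(\lambda)=w+\frac{c_3}{2u}\lambda+u\lambda^2
\]
is the unique quadratic with constant term $w$ and leading coefficient
$u$ for which $Q(\lambda)^2-F(v+\lambda P)$ has degree at most two.
In this difference, $\lambda^2$ has coefficient $D/(4u^2)$ and
$\lambda$ has coefficient $wc_3/u-c_1$. So for $D\ne0$,
\begin{equation}\label{eq:fermat}
 Q(\lambda)^2-F(v+\lambda P)=\frac{D}{4u^2}\,\lambda(\lambda-u\mu).
\end{equation}
Since $\tilde w=Q(u\mu)$, we get $\tilde w^2=F(\tilde v)$. By
uniqueness, the quadratic attached to $(\tilde v,\tilde w)$ is
$Q(\lambda+u\mu)$. Substituting $\lambda+u\mu$ for $\lambda$ in
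\eqref{eq:fermat}, we see that $j_t$ preserves $D$ and changes the
sign of $\mu$. Hence $j_t(\tilde v,\tilde w)=(v,Q(0))=(v,w)$.

The locus $u\ne0$ is dense, so the identities $\tilde w^2=F(\tilde v)$
and $D\circ J=D$ hold on all of $\widehat\Omega$. They force
$\tilde v\ne0$, because $D$ vanishes at $(v,w)=(0,0)$. Thus $J$ maps
$\widehat\Omega$ to itself, and $J^2=\id$ by density. This proves the
claim.

The functions $c_i$, $D$ and $\mu$ have weights $4-i$, $2$ and $1$.
So $J$ is $\Gm$-equivariant and descends to an involution of
$\Omega=\{D\ne0\}\subset X\times\A^1$. Consequently
$\tau_t=\sigma\circ j_t$ is a birational family with domain $\Omega$.
At $t=0$ we have $D=dF_p(v)^2$, so $\Omega$ contains $X_p\times\{0\}$.

Finally, work over $X_p$ modulo $t^2$. Then $u^2\equiv0$ and
$D\equiv c_3^2$, and \eqref{eq:j} gives
\[
 (\tilde v,-\tilde w)
 \equiv\Bigl(v-\frac{4uw}{c_3}P,\ w-\frac{2uc_1}{c_3}\Bigr)
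 \equiv(v,w)-\frac{2u'(0)\,t}{dF_p(v)}\,\xi_p(v,w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x=q(v,w)\in X$. By Lemma~\ref{lem:basis}, $V$ has a basis
$p_0,\ldots,p_n$ of admissible vectors such that $x$ lies in the open
set $X'=\bigcap_iX_{p_i}$. Since $dF_v\ne0$, we may number the basis
so that $dF_v(p_0)\ne0$. Let $(\tau^i_t)$ be the family that
Lemma~\ref{lem:family} attaches to $p_i$.

The curve $t\mapsto\tau^0_t(x)$ passes through $x$ and is not
contained in $R$. Indeed, if $x\in R$, its velocity is transverse to
$R$, because the $w$-component $dF_v(p_0)$ of $\xi_{p_0}(v,w)$ is
nonzero. So we can choose $b_0\in k$ with
\[
 y=\tau^0_{b_0}(x)\in X'\setminus R.
\]
Consider the birational family
\[
 g_{(a_0,\ldots,a_n,b)}
 =\tau^n_{a_n}\circ\cdots\circ\tau^0_{a_0}\circ\tau^0_b,
 \qquad(a_0,\ldots,a_n,b)\in\A^{n+2}.
\]
Each $\tau^i_0$ is the identity on $X'$. Hence the orbit map $e_x$ is
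defined at $(0,\ldots,0,b_0)$, and its partial derivative there with
respect to $a_i$ is $\partial_t\tau^i_t(y)|_{t=0}$. Since $y\notin R$
and the $p_i$ form a basis, these vectors span $T_yX$, by
Lemma~\ref{lem:family} and \eqref{eq:span}.
Proposition~\ref{prop:criterion} thus applies at every $x\in X$, and
Lemma~\ref{lem:localization} finishes the proof.
\end{proof}

\begin{remark}
The orbit map $e_x:\A^{n+2}\dashrightarrow X$ above is dominant, so
the proof also shows that $X$ is unirational.
\end{remark}

\begin{remark}
To compare with \cite{DKZ}, take $u\ne0$, put $c=q(P,u)$, and let
$z=q(v,w)$ be general. By \eqref{eq:fermat}, the graph of $Q$ cuts the
divisor $z+j_t(z)+2c$ on the genus-one curve lying over the line
$\langle v,P\rangle$. Hence $z+j_t(z)\sim2\sigma(c)$, which is the
relation defining $i_c(z)$ in \cite{DKZ}. On this curve $\tau_t$ is
the translation by $c-\sigma(c)$. This explains why $\tau_t$ becomes
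the identity when $c$ reaches $R$.
\end{remark}

\medskip
\centerline{AI disclosure}
\medskip

This note, including its proofs, was written by the AI system Claude.

\end{document}
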